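\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{qst}[thm]{Question}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\pistol}{0^{\P}}
\begin{document}
\title{Singular isolated cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg conjectured that under the Ultrapower Axiom every isolated cardinal is measurable. We show that the Ultrapower Axiom is consistent with a \emph{singular} isolated cardinal, which can take the least conceivable value \(\kappa^{+\kappa}\) for a measurable \(\kappa\), and we compute the exact consistency strength.
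\end{abstract}

\section{Introduction}
A cardinal \(\lambda\) is \emph{Fr\'echet} if it carries a countably complete ultrafilter that is \emph{uniform}, meaning that all its members have size \(\lambda\). The least Fr\'echet cardinal above \(\gamma\) is denoted \(\gamma^\sigma\), and a limit cardinal of this form is \emph{isolated}. Goldberg \cite{Fr} proved from the Ultrapower Axiom (UA) that if \(\delta\) is Fr\'echet and is a successor or is strongly inaccessible, then some \(\kappa\leq\delta\) is \(\delta\)-strongly compact. At successors he improved this to supercompactness \cite{UA}.

The obstacle to extending his theorem to the remaining Fr\'echet cardinals is isolation. Under UA, a Fr\'echet limit cardinal \(\lambda\) that is not isolated is either a limit of measurable cardinals or lies above a cardinal that is \(\gamma\)-strongly compact for all \(\gamma<\lambda\). Goldberg conjectured that UA implies that isolated cardinals are measurable, and proved this assuming GCH \cite[Sections 3, 5, 9]{Fr}. We show that the conjecture fails at singular cardinals, and we determine where it can fail and at what cost.

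Call \(\kappa\) \emph{absorbing} if it is the critical point of an elementary \(j:V\to M\) such that \(M^\kappa\subseteq M\) and every countably complete ultrafilter on \(\kappa\) belongs to \(M\). For example, any \((\kappa+2)\)-strong cardinal \(\kappa\) is absorbing.

\begin{thm}\label{Main}
The following theories are equiconsistent:
\begin{enumerate}[(1)]
\item \textnormal{ZFC} \(+\) there is an absorbing cardinal \(\kappa\) with \(\kappa\) measurable cardinals above it.
\item \textnormal{ZFC} \(+\) \textnormal{UA} \(+\) there is a singular isolated cardinal.
\item \textnormal{ZFC} \(+\) \textnormal{UA} \(+\) there is a measurable cardinal \(\kappa\) such that \(\kappa^{+\kappa}\) is the only Fr\'echet cardinal above \(\kappa\).
\end{enumerate}
\end{thm}

In (3), no cardinal \(\leq\kappa\) is even \(\kappa^+\)-strongly compact. Our ultrafilter on \(\kappa^{+\kappa}\) is \(\kappa\)-complete, and no smaller singular cardinal can carry a uniform \(\kappa\)-complete ultrafilter. More generally, \(\kappa^\sigma\) can be \(\kappa^{+\beta}\) for a prescribed \(\beta\) of cofinality \(\kappa\) (Theorem \ref{Values}). In the absence of supercompactness, UA permits no other singular values (Proposition \ref{Cofinality}). The same proof gives the exact strength of a failure at a regular cardinal.

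\begin{thm}\label{Regular}
\textnormal{UA} together with a regular nonmeasurable isolated cardinal is equiconsistent with an absorbing cardinal that has a measurable cardinal above it.
\end{thm}

Without UA, uniform indecomposable ultrafilters on nonmeasurable cardinals were constructed by Sheard \cite{Sheard}, by Woodin (on \(\aleph_\omega\)), and by Gitik; see \cite{BG} for the last two, and also \cite{LRZ}. From this work we take the idea of destroying the measurability of a large cardinal in such a way that its embedding can be recovered after a small ultrapower. Forcing extensions of canonical models that satisfy UA were built by Ben-Neria--Kaplan \cite{BNK} and Kaplan \cite{Kaplan}. Like them, we classify ultrafilters by restricting them to the core model, and the use of coding to make lifts unique goes back to Friedman--Magidor \cite{FM}. Our forcing descends from the usual forcing for a Kurepa tree, and Section \ref{Branches} elaborates the classical proof that this tree has only its generic branches (see \cite{Tod}). The new feature is that a condition also specifies the generic for every iterate of the embedding to be lifted.

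\section{The core model}\label{Core}
We write \(p\leq q\) when \(p\) is stronger than \(q\). Given \(i:N\to N'\), \(\Hull(i[N]\cup X)\) is the class of all \(i(f)(x)\) with \(f\in N\) and \(x\) a finite tuple from \(X\). The following observation will be used several times.

\begin{lma}\label{Close}
If \(i:N\to N'\) is elementary and definable over \(N\), and \(i(x)=i(f)(y)\), then \(x\) is definable in \(N\) from \(f\) and the ultrafilter derived from \(i\) using \(y\).
\end{lma}
\begin{proof}
It is the value that \(f\) takes almost everywhere.
\end{proof}

In this section we assume that \(\pistol\) does not exist. Let \(K\) be the core model, with Mitchell--Steel indexing \cite{Steel,Zeman}. It is unchanged by set forcing. It satisfies \(V=K\), as do its rank initial segments of inaccessible height. It satisfies GCH, \(\square_\lambda\) for all \(\lambda\) \cite{SZ}, and UA \cite[Section 2.3]{UA}.

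\begin{thm}[Schindler \cite{Schindler}]\label{Iteration}
If \(\pi:V\to N\) is elementary and \(N^\omega\subseteq N\), then \(\pi\rs K\) is the main branch embedding of a normal iteration of \(K\).
\end{thm}

Call \(\gamma\) \emph{2-strong} if it is \((\gamma+2)\)-strong. Suppose \(F\) is a total extender on the sequence of \(K\) whose critical point \(\gamma\) is not a limit of 2-strong cardinals. Then \(\gamma\) is not 2-strong in \(M_F\), so by the initial segment condition the generators of \(F\) lie below \((\gamma^{++})^{M_F}\). Extenders do not overlap below \(\pistol\). Hence if \(F\) is used in an iteration as in Theorem \ref{Iteration}, all later critical points exceed \((\gamma^{++})^{M_F}\). In particular, if \(K\) has at most one 2-strong cardinal, these iterations are linear and their critical points increase.

\begin{defn}
A total extender \(F\) on the sequence of \(K\), with critical point \(\gamma\), is \emph{full} if the supremum of its generators is \((\gamma^{++})^{M_F}\) and has cofinality greater than \(\gamma\) in \(K\).
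\end{defn}

\begin{lma}\label{Full}
If \(\kappa\) is absorbing, then \(K\) has a full extender with critical point at most \(\kappa\).
\end{lma}
\begin{proof}
Suppose first that \(K\) has a 2-strong cardinal \(\gamma\leq\kappa\), and take the least. Apply Theorem \ref{Iteration} inside \(K\) to a \((\gamma,\gamma^{++})\)-extender witnessing this. The first extender \(F\) used has \((\gamma^{++})^{M_F}=\gamma^{++}\), so it is full.

Otherwise let \(j:V\to M\) witness that \(\kappa\) is absorbing, and let \(F\) be the first extender in the iteration \(j\rs K\). It has critical point \(\kappa\) and is the extender of length \(\nu=(\kappa^{++})^{j(K)}\) derived from \(j\rs K\). If \(F\) is not full, there is a \(\kappa\)-sequence \(a\) of ordinals below \(\nu\) such that \(\nu\subseteq\Hull(j[K]\cup\ran a)\). Let \(D\) be derived from \(j\) using \(a\), an ultrafilter on a set of size \(\kappa\). The factor map \(M_D\to M\) is the identity on \(\nu\), so \((\kappa^{++})^{j_D(K)}=\nu\) and \(F\) is also derived from \(j_D\rs K\). But \(D\in M\). Applying Theorem \ref{Iteration} to \(j_D^M\) inside \(M\), we get \(F\in j(K)\). Since \(j(K)\) and \(M_F\) have the same subsets of \(\nu\), we get \(F\in M_F\), which is impossible.
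\end{proof}

\begin{defn}
A model of \(V=K\) without \(\pistol\) is \emph{suitable}, as witnessed by \(\kappa\) and \(E\), if \(E\) is full, \(E\) is the last total extender on the sequence with critical point \(\kappa\), and no cardinal other than \(\kappa\) is 2-strong.
\end{defn}

\begin{lma}\label{Suitable}
Suppose \(\kappa'\) is absorbing and \(K\) has at least one (respectively, at least \(\kappa'\)) measurable cardinals above \(\kappa'\). Then there is a suitable model in which the measurable cardinals above \(\kappa\) have order type \(1\) (respectively, \(\kappa\)).
\end{lma}
\begin{proof}
Let \(E\) be the first full extender and \(\kappa\leq\kappa'\) its critical point. No smaller cardinal is 2-strong. If there is a later total extender with critical point \(\kappa\), pass to the ultrapower of \(K\) by the next one. There \(E\) is last, by coherence and because \(\kappa\) is not 2-strong in this ultrapower. Finally, if there are too many measurable cardinals above \(\kappa\), cut the model at the first unwanted one.
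\end{proof}

\emph{From now until Section \ref{Strength}, \(K\) is suitable, as witnessed by \(\kappa\) and \(E\).} Let \(e:K\to M_E\) be the ultrapower, \(\nu=(\kappa^{++})^{M_E}\), and \(\HH=H(\kappa^{+\omega})^K\).

A \emph{seed} is an ordinal \(\xi\in(\kappa,\nu)\), and \(E_\xi\) is the ultrafilter on \(\kappa\) derived from \(e\) using \(\xi\). The hull \(X_\xi\) of \(e[K]\cup\{\xi\}\) contains \(\kappa\), hence \(P(\kappa)\), hence all ordinals up to \(\xi\). Since \(E\) is full, \(M_E\) is the increasing union of the \(X_\xi\), no \(X_\xi\) contains all seeds, and \(M_E\) is closed under \(\kappa\)-sequences. Let \(e^n\) be the \(n\)-fold composite of \(e\), which is also its \(n\)th iterate, and put \(\xi^{(l)}=e^l(\xi)\). By induction, \(e^n(K)\) is the increasing union of the classes
\[X^n_\xi=\Hull(e^n[K]\cup\{\xi^{(0)},\dots,\xi^{(n-1)}\}),\]
each of which is closed under countable sequences.

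An extender, possibly trivial, is \emph{minor} if its measures concentrate on sets of size at most \(\kappa\) and it belongs to \(H(\kappa^{++})^{M_E}\). If \(F\) is minor, then \(j_F(\kappa)<\nu\), \(F\) is minor in \(M_E\), and \(j_F\rs M_E\) is the internal ultrapower by \(F\). A minor extender followed by a minor extender of its ultrapower amounts to a single minor extender. By coherence, every total extender on the sequence with critical point at most \(\kappa\), other than \(E\), is minor.

\begin{defn}
Let \(F\) be minor in \(e^r(K)\) and let \(d=j_F\circ e^r\). The pair \((r,F)\) is \emph{tame} if for all sufficiently large seeds \(\xi\), every ordinal in \(\bigcap_{C\in E_\xi}d(C)\) is equal to \(j_F(\xi^{(l)})\) for some \(l<r\).
\end{defn}

\begin{lma}\label{Restriction}
Let \(\pi\) be an ultrapower embedding of an extension of \(K\) by countably closed forcing. There is a pair \((r,F)\) such that \(\pi\) agrees with \(j_F\circ e^r\) on \(\HH\) and \((r+n,F)\) is tame for all \(n<\omega\). If \(\lambda\geq\kappa\) and \(K\) has no measurable cardinal above \(\lambda\), then every ordinal is in \(\Hull(\pi[K]\cup\pi(\lambda))\).
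\end{lma}
\begin{proof}
Let \(\pi\rs K\) be the linear iteration with models \(N_m\), extenders \(F_m\), critical points \(\kappa_m\) and maps \(d_{mm'}\). It is finite. Otherwise, since \(\pi(K)\) is closed under countable sequences, \(\langle\kappa_m:m<\omega\rangle\) belongs to \(\pi(K)\) and hence to \(N_\omega\). It is then in the range of some \(d_{m\omega}\), although \(\kappa_m\) is not. The last assertion of the lemma is now clear.

Let \(d=d_{0t}\) consist of the steps with \(\kappa_m\leq d_{0m}(\kappa)\). Later critical points exceed \(d(\kappa^{+\omega})\), so \(\pi\) and \(d\) agree on \(\HH\). Call \(m<t\) an \emph{\(E\)-step} if \(F_m=d_{0m}(E)\). At the other steps \(F_m\) is minor in \(N_m\). By induction on \(t\), \(d=j_F\circ e^r\), where \(F\) is minor in \(e^r(K)\), \(r\) is the number of \(E\)-steps, and the ordinals \(d_{0m}(\xi)\) for \(E\)-steps \(m\) are the \(j_F(\xi^{(l)})\) for \(l<r\). Indeed, a minor step is absorbed into \(F\), and an \(E\)-step turns \(d\) into \(d(e)\circ d=d\circ e=j_F\circ e^{r+1}\). Appending \(n\) further \(E\)-steps gives the pair \((r+n,F)\), so it suffices to show that the pair of any such iteration is tame.

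Suppose \(x\in d(C)\) for all \(C\in E_\xi\). Then \(k(e(f)(\xi))=d(f)(x)\) defines an elementary \(k:X_\xi\to N_t\). The ordinal \(\kappa'=k(\kappa)\) is less than \(d(\kappa)\), inaccessible in \(N_t\), and closed under \(d(f)\) for all \(f:\kappa^{<\omega}\to\kappa\). Let \(m\) be least such that \(m=t\) or \(\kappa'<(\kappa_m^{++})^{N_t}\). All generators of \(d_{0m}\) are below \(\kappa'\), so by the closure of \(\kappa'\) we have \(d_{0m}(\kappa)\leq\kappa'\). Hence \(m<t\) and \(\kappa'=\kappa_m=d_{0m}(\kappa)\).

For \(A\subseteq\kappa\) we now have \(k(A)=k(e(A)\cap\kappa)=d(A)\cap\kappa_m=d_{0m}(A)\). So \(k\) and \(d_{0m}\) agree on \(H(\kappa^+)\), and both map \(\kappa^+\) cofinally into \((\kappa_m^+)^{N_t}\). They therefore agree on the subsets of \(\kappa^+\) in \(X_\xi\), one of which codes \(\xi\). Thus
\[x=d_{0m}(\xi)<(\kappa_m^{++})^{N_t}.\]
If \(m\) is not an \(E\)-step, the right side is less than \(d_{0m}(\nu)=\sup d_{0m}[\nu]\). So for large \(\xi\), \(m\) must be an \(E\)-step.
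\end{proof}

\begin{cor}\label{Absorbing}
In \(K\), \(\kappa\) is absorbing.
\end{cor}
\begin{proof}
If \(D\) is a countably complete ultrafilter on \(\kappa\), the proof above gives \(j_D=j_F\circ e^r\). If \(r>0\), then by Lemma \ref{Close}, \(M_E\) is generated over \(e[K]\) by one element, which is false. So \(D\) is derived from a minor extender, and \(D\in M_E\).
\end{proof}

\section{Normal ultrafilters over \(M_E\)}
The main construction starts from the following situation. In it, \(e:V\to M_E\) denotes the ultrapower of \(V\) by \(E\). Since \(\HH\) is unchanged, the remarks on seeds and minor extenders remain true.

\begin{hyp}\label{Hyp}
The universe \(V\) satisfies GCH and is an extension of \(K\) by a (possibly trivial) forcing closed under descending \(\kappa^{+\omega}\)-sequences. The cardinal \(\lambda>\kappa^{+\omega}\) is a limit cardinal, and \(K\) has no measurable cardinal above \(\lambda\). Finally, \(\sup e[\lambda]\leq\mu\leq e(\lambda)\), and \(W\) is a normal \(M_E\)-ultrafilter on \(\mu\). That is, \(W\) contains all final segments, and every regressive function on \(\mu\) in \(M_E\) is constant on a set in \(W\).
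\end{hyp}

We do not require \(W\in M_E\).

\begin{thm}\label{Forcing}
Under Hypothesis \ref{Hyp}, there is a \({<}\kappa^+\)-closed, \(\kappa^{+++}\)-c.c.\ forcing in whose extensions \textnormal{UA} holds, \(\lambda\) is the only Fr\'echet cardinal above \(\kappa\), and \(\lambda\leq2^{\kappa^+}\).
\end{thm}

The proof occupies Sections \ref{Iterates} to \ref{Ultrafilters}. First we arrange the hypothesis at small singular cardinals. The next lemma is in the spirit of Woodin's construction, and uses the standard method of passing limit stages with a square sequence.

\begin{lma}\label{Collapse}
Suppose \(\cf(\beta)=\kappa\) and \(\langle\lambda_x:x<\kappa\rangle\) enumerates the measurable cardinals of \(K\) above \(\beta\). Let \(\lambda=\sup_x\lambda_x\). In some extension of \(K\), Hypothesis \ref{Hyp} holds and \(\lambda=\kappa^{+\beta}\).
\end{lma}
\begin{proof}
Write \(\beta=\sum_{x<\kappa}(\gamma_x+1)\), where each \(\gamma_x\) is an infinite successor ordinal. Let \(\delta_x=\sup(\{\kappa\}\cup\{\lambda_y:y<x\})\) and \(\rho_x=\delta_x^{+\gamma_x}\). Let \(V=K[g]\), where \(g\) is generic for the full support iteration of the collapses \(\Col(\rho_x,{<}\lambda_x)\). The first \(x\) stages have a dense subset of size at most \(\delta_x^+\), and the rest is \({<}\rho_x\)-closed. So by the usual arguments GCH is preserved and exactly the cardinals in the intervals \((\rho_x,\lambda_x)\) are collapsed. In particular \(\lambda=\kappa^{+\beta}\) and \(\square_\lambda\) holds in \(V\).

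Let \(i_x\) be a normal ultrapower embedding at \(\lambda_x\) in \(K[g\rs x]\). The forcing \(\mathbb T_x=\Col(\rho_x,[\lambda_x,i_x(\lambda_x)))\) is \({<}\rho_x\)-closed in \(V\), and its generics lift \(i_x\) to \(K[g\rs(x+1)]\). That model contains all subsets of \(\lambda_x\) in \(V\). So there is a \(\mathbb T_x\)-name \(\dot W_x\) for a normal \(V\)-ultrafilter on \(\lambda_x\).

Let \(\langle\mathcal A_i:i<\lambda^+\rangle\) list all sets of at most \(\kappa\) regressive functions, each defined on some \(\lambda_x\). Let \(\langle C_i\rangle\) be a \(\square_\lambda\)-sequence with order types below \(\lambda\). We construct \(f_i\in\prod_x\mathbb T_x\) for \(i<\lambda^+\), descending modulo bounded subsets of \(\kappa\), such that:
\begin{enumerate}[(a)]
\item \(f_{i+1}(x)\) decides the \(\dot W_x\)-almost constant value of each member of \(\mathcal A_i\) with domain \(\lambda_x\).
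\item If \(i'\) is a limit point of \(C_i\) and \(\ot(C_i)<\rho_x\), then \(f_i(x)\leq f_{i'}(x)\).
\end{enumerate}
Successor steps use closure. If the limit points of \(C_i\) are cofinal in \(i\), take unions along them at each \(x\) with \(\ot(C_i)<\rho_x\). Otherwise \(\cf(i)=\omega\). Take a cofinal \(\omega\)-sequence starting at the last limit point \(i^*\) of \(C_i\) (or at \(i^*=0\) if there is none). The corresponding functions descend pointwise on a final segment of \(\kappa\). Let \(f_i\) be their union there, and \(f_{i^*}\) elsewhere.

Let \(\mu=e(\langle\lambda_x\rangle)_\kappa\). Let \(W\) consist of those \(A\in P(\mu)^{M_E}\) that some \(e(f_i)(\kappa)\) forces into \(e(\langle\dot W_x\rangle)_\kappa\). These conditions descend, and every regressive function on \(\mu\) in \(M_E\) belongs to some \(e(\mathcal A_i)\). So \(W\) is a normal \(M_E\)-ultrafilter.
\end{proof}

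\section{The iterates of \(j\)}\label{Iterates}
Assume Hypothesis \ref{Hyp}. Let \(k:M_E\to M\) be the ultrapower by \(W\), which has critical point \(\mu\), and let \(j=k\circ e\). Since \(M_E\) is closed under \(\kappa\)-sequences, \(M\) is wellfounded. It is the hull of \(j[V]\cup\nu\cup\{\mu\}\) and is closed under \(\kappa\)-sequences. Put
\[S=\ran(k)=\Hull(j[V]\cup j(\kappa)).\]
This is an elementary substructure of \(M\), it is closed under \(\kappa\)-sequences, and \(\mu\notin S\).

Let \(j_n:V\to M_n\) be the \(n\)th iterate of \(j\), with iteration maps \(j_{ln}:M_l\to M_n\). Then \(M_n\) is the hull of \(j_n[V]\cup j_n(\kappa)\) and the ordinals \(\mu_l^n=j_{l+1,n}(j_l(\mu))\) for \(l<n\). We write \(\vec\mu\) for this tuple. Let
\[\partial_l=j_l(j)\qquad\text{and}\qquad S_l=j_l(S).\]
For every \(n\geq l\), \(\partial_l\) maps \(M_n\) elementarily into \(M_{n+1}\), and \(\partial_l\circ j_n=j_{n+1}\). A set \(Y\in M_n\) is \emph{small in \(M_n\)} if \(|Y|^{M_n}\leq j_n(\kappa)\).

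\begin{lma}\label{Width}
\begin{enumerate}[(1)]
\item If \(|B|<\lambda\), then \(j(B)\subseteq S\), \(j_n(B)=\bigcup\{j_n(B_0):B_0\in[B]^{\leq\kappa}\}\), and \(|j_n(B)|\leq|B|^\kappa\cdot\kappa^{++}\). Moreover \(j_n\) and \(e^n\) agree on \(\HH\) and map it into itself.
\item Suppose \(Y\in M\) and \(|Y|^M\leq j(\kappa^{++})\). Then \(Y\cap S\in S\), and if \(Y\in S\) then \(Y\subseteq S\).
\end{enumerate}
\end{lma}
\begin{proof}
If \(|Y'|^{M_E}<\mu\), then \(k(Y')=k[Y']\). This gives (1) for \(n=1\), hence for all \(n\) by induction, and it gives the last assertion of (2).

Suppose no \(B\) of size \(\kappa^{++}\) has \(Y\cap S\subseteq j(B)\). Then there is an increasing sequence \(\vec B=\langle B_\beta:\beta<\kappa^{+++}\rangle\) of such sets along which \(Y\cap j(B_\beta)\) strictly increases. By (1), \(j\) is continuous at \(\kappa^{+++}\). So in \(M\), the increasing sequence \(\langle Y\cap j(\vec B)_\beta:\beta<j(\kappa^{+++})\rangle\) is not eventually constant, contradicting the size of \(Y\). Hence for some such \(B\), \(Y\cap S=Y\cap j(B)\in j(P(B))\subseteq S\).
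\end{proof}

\begin{lma}\label{Faces}
Suppose \(Y\) is small in \(M_n\) and \(m\leq n\). Then \(\partial_m(Y)\subseteq S_m\). If \(l<n\), then \(Y\cap S_l\in M_n\), and
\[\partial_m(Y\cap S_l)=\partial_m(Y)\cap S_{l'}\qquad\text{and}\qquad\partial_m(\xi^{(l)})=\xi^{(l')}\]
for every seed \(\xi\), where \(l'=l\) if \(l<m\) and \(l'=l+1\) otherwise.
\end{lma}
\begin{proof}
For \(m=0\) the first assertion is Lemma \ref{Width}(1), and the general case follows by elementarity. The equation for seeds is immediate. For \(l\geq m\), so is the other equation, since \(\partial_m(S_l)=S_{l+1}\). For what remains, elementarity allows us to assume \(l=0\).

By Lemma \ref{Width}(2), \(Y\cap S\in S\). As \(S\prec M\), it is covered by some \(Y'\in S\) that is small in \(M_n\). Then \(Y'\subseteq S\), so \(Y\cap S=Y\cap Y'\in M_n\). Now let \(m>0\), so that \(\partial_m\) is definable over \(M\) from parameters in \(S\). The set \(\partial_m(Y\cap S)\) belongs to \(S\), and is therefore contained in \(S\). Conversely, if \(y\in\partial_m(Y)\cap S\), then since \(S\prec M\), \(y\in\partial_m(Y'')\) for some \(Y''\in S\) that is small in \(M_n\). So \(y\in\partial_m(Y\cap Y'')\subseteq\partial_m(Y\cap S)\).
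\end{proof}

For \(\chi\) large, call \(\NN\prec H(\chi)\) \emph{rich} if it has size \(\kappa^{++}\), includes \(\kappa^{++}\), is closed under \(\kappa\)-sequences, and contains \(E\), \(W\) and \(\lambda\).

\begin{lma}\label{Rich}
Suppose \(\NN\) is rich and \(B\in\NN\). Then \(\NN\cap j_n(B)\) belongs to \(M_n\), has size at most \(j_n(\kappa^{++})\) there, and each of its subsets that is small in \(M_n\) belongs to \(\NN\). Moreover \(\NN\cap S\cap j(B)=j(\NN\cap B)\).
\end{lma}
\begin{proof}
By Lemma \ref{Width}(1), \(C\subseteq\NN\) implies \(j_n(C)\subseteq\NN\). Let \(C\) be the set of functions from \(\lambda^n\) to \(B\) in \(\NN\). By elementarity, \(\NN\cap j_n(B)=\{f(\vec\mu):f\in j_n(C)\}\). A small subset of this set is determined by an element of \(j_n([C]^{\leq\kappa})\subseteq\NN\). Finally, both sides of the last equation consist of the \(j(f)(\xi)\) with \(\xi\) a seed and \(f:\kappa\to B\) in \(\NN\).
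\end{proof}

\section{The forcing}
Let \(I=H(\lambda^+)\), and let \(\Gamma\subseteq I^3\) be the set of triples \((f,a,f(a))\) with \(f:\lambda\to I\) and \(a<\lambda\). We will attach a subset of \(\kappa^+\) to each element of \(I\), in a way that remembers \(\Gamma\).

\begin{defn}
A condition of \(\QQ\) is a triple \(q=(\alpha,t,\varphi)\) such that \(\alpha<\kappa^+\), \(t\) assigns to each \(\beta\leq\alpha\) a set \(t(\beta)\subseteq P(\beta)^3\) of size at most \(\kappa\), and \(\varphi\) is a partial function from \(I\) to \(P(\alpha)\) of size at most \(\kappa\). We call \(\alpha\) the \emph{height} of \(q\).

A triple \((s_0,s_1,s_2)\) from \(\dom\varphi\) is \emph{caught at \(\beta\)} unless \(\cf(\beta)=\omega\), each \(\varphi(s_i)\cap\beta\) is unbounded in \(\beta\), and \(\langle\varphi(s_i)\cap\beta:i<3\rangle\notin t(\beta)\).

Set \((\alpha',t',\varphi')\leq(\alpha,t,\varphi)\) if \(t'\supseteq t\), \(\dom\varphi'\supseteq\dom\varphi\), \(\varphi'(s)\cap\alpha=\varphi(s)\) for all \(s\in\dom\varphi\), and every triple in \(\Gamma\cap(\dom\varphi)^3\) is caught by \((t',\varphi')\) at every \(\beta\in(\alpha,\alpha']\).
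\end{defn}

For a class \(X\), let \(q\rs X=(\alpha,t,\varphi\rs X)\). Sequences of conditions are restricted termwise.

\begin{defn}
The forcing \(\PP\) consists of the sequences \(p=\langle p_n:n<\omega\rangle\) such that \(p_n=(\alpha_n,t_n,\varphi_n)\in j_n(\QQ)\) and
\begin{equation}\label{Coherence}
p_{n+1}\rs S_l=\partial_l(p_n)\qquad\text{for all }l\leq n.
\end{equation}
It is ordered coordinatewise. The height of \(p\) is \(\alpha_0\).
\end{defn}

Note that \((\alpha_n,t_n)=j_n(\alpha_0,t_0)\). The conditions of \(j(\PP)\) are the sequences \(r\) with \(r_n\in j_{n+1}(\QQ)\) and \(r_{n+1}\rs S_l=\partial_l(r_n)\) for \(1\leq l\leq n+1\). For such \(r\), Lemmas \ref{Width} and \ref{Faces} give \(r\rs S\in j(\PP)\cap S\). The \emph{shift}
\[\sigma(p)=\langle p_{n+1}:n<\omega\rangle\]
is an order preserving map from \(\PP\) to \(j(\PP)\), and \(\sigma(p)\rs S=j(p)\). In particular \(\sigma(p)\leq j(p)\).

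\begin{lma}\label{Amalgam}
Suppose \(\langle r^\eta:\eta<\kappa\rangle\) is descending in \(j_n(\QQ)\), and \(q=(\alpha,t,\varphi)\) satisfies \(\dom\varphi\subseteq X\) and \(q\leq r^\eta\rs X\) for all \(\eta\). Let \(\psi(s)=\bigcup_\eta\varphi^{r^\eta}(s)\) for \(s\in\bigcup_\eta\dom\varphi^{r^\eta}\setminus X\). If \(\psi\in M_n\), then \(q\oplus\psi=(\alpha,t,\varphi\cup\psi)\) extends \(q\) and every \(r^\eta\).
\end{lma}
\begin{proof}
We must check that a triple in \(j_n(\Gamma)\) from the domain of \(r^\eta\) is caught at each \(\beta\) above the height of \(r^\eta\). If all its entries are in \(X\), use \(q\leq r^\eta\rs X\). Otherwise one of its three sets is contained in the supremum of the heights of the \(r^\zeta\). We then need only consider \(\beta\) of cofinality \(\omega\) that are at most this supremum. Such a \(\beta\) is at most the height of some \(r^\zeta\), and we use \(r^\zeta\leq r^\eta\).
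\end{proof}

Given a descending \(\kappa\)-sequence \(\langle r^\eta\rangle\) in \(j(\PP)\), its \emph{new part} is the sequence \(\langle\psi_n\rangle\), where \(\psi_n\) is formed as above from \(\langle r^\eta_n:\eta<\kappa\rangle\) with \(X=S\). By Lemma \ref{Faces} and closure, \(\psi_n\in M_{n+1}\). For \(l\geq1\) the critical point of \(\partial_l\) exceeds \(\kappa\), so Lemma \ref{Faces} also gives
\begin{equation}\label{New}
\psi_{n+1}\rs S_l=\partial_l(\psi_n)\qquad\text{for }1\leq l\leq n+1.
\end{equation}

\begin{lma}\label{Recursion}
Suppose \(\vec p=\langle p^\eta:\eta<\kappa\rangle\) descends in \(\PP\) and \(\langle r^\eta:\eta<\kappa\rangle\) descends in \(j(\PP)\). Assume that \(r^\eta\leq\sigma(p^\eta)\), and that each \(r^\eta\rs S\) is extended by some term of \(j(\vec p)\). If \(q\in\QQ\) extends every \(p^\eta_0\), then there is \(p\in\PP\) such that \(p_0=q\), and \(p\leq p^\eta\) and \(\sigma(p)\leq r^\eta\) for all \(\eta\).
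\end{lma}
\begin{proof}
Let \(\langle\psi_n\rangle\) be the new part of \(\langle r^\eta\rangle\). Put \(p_0=q\) and \(p_{n+1}=j(p_n)\oplus\psi_n\). Suppose \(p_n\leq p_n^\eta\) for all \(\eta\). Then \(j(p_n)\) extends the \(n\)th coordinate of \emph{every} term of \(j(\vec p)\), so \(j(p_n)\leq r_n^\eta\rs S\). By Lemma \ref{Amalgam}, \(p_{n+1}\leq r_n^\eta\leq p_{n+1}^\eta\), and the induction continues.

Equation (\ref{Coherence}) holds for \(l=0\) by construction. For \(l\geq1\) it follows from (\ref{New}) and the inductive calculation
\[j(p_n)\rs S_l=j(p_n\rs S_{l-1})=j(\partial_{l-1}(p_{n-1}))=\partial_l(j(p_{n-1})).\qedhere\]
\end{proof}

Taking \(p^\eta=p\) and \(r^\eta=\sigma(p)\), we see that any extension of \(p_0\) in \(\QQ\) is the first coordinate of an extension of \(p\).

\begin{lma}\label{Closure}
\(\PP\) is \({<}\kappa^+\)-closed and \(\kappa^{+++}\)-c.c.
\end{lma}
\begin{proof}
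Consider a descending sequence of limit length less than \(\kappa\), and let \(\alpha\) be the supremum of its heights. At each coordinate \(n\), let \(\varphi_n(s)\) be the union of the values given to \(s\). Such unions commute with every \(\partial_l\). If \(\alpha\) is not attained, we must also choose \(t_0(\alpha)\). Any \(B\subseteq P(\alpha)^3\) of size at most \(\kappa\) will do, provided that for all \(n\), \(j_n(B)\) includes
\begin{equation}\label{Patterns}
\Pi_n=\{\langle\varphi_n(s_i):i<3\rangle:\vec s\in j_n(\Gamma)\cap(\dom\varphi_n)^3\}.
\end{equation}
Since \(\Pi_n\in j_n([P(\alpha)^3]^{\leq\kappa})\), Lemma \ref{Width}(1) provides such a \(B\). For a sequence \(\langle p^\eta\rangle\) of length \(\kappa\), take a lower bound \(q\) of the \(p_0^\eta\) in the same way, and apply Lemma \ref{Recursion} with \(r^\eta=\sigma(p^\eta)\).

Let \(A\) be a maximal antichain, \(\NN\ni A\) rich, and \(p\in A\). By Lemma \ref{Rich}, \(Y\cap\NN\in\NN\cap M_n\) for each \(Y\subseteq j_n(I)\) that is small in \(M_n\). The last paragraph of the proof of Lemma \ref{Faces}, with \(\NN\) in place of \(S\), shows that \(\partial_l(Y\cap\NN)=\partial_l(Y)\cap\NN\). Hence \(p\rs\NN\in\PP\cap\NN\). Take \(q\in\PP\cap\NN\) below \(p\rs\NN\) and some \(a\in A\cap\NN\). Adjoining to each \(q_n\) the part of \(\varphi_n^p\) outside \(\NN\) preserves (\ref{Coherence}), and by Lemma \ref{Amalgam} gives a common extension of \(q\) and \(p\). So \(p=a\), and \(A\subseteq\NN\).
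\end{proof}

\begin{lma}\label{Generic}
If \(D\in M\) is dense and open in \(j(\PP)\), then \(\sigma^{-1}[D]\) is dense in \(\PP\).
\end{lma}
\begin{proof}
Fix \(p\in\PP\) and a rich \(\NN\) containing \(p\) and \(D\). Let \(P=\NN\cap\PP\) and \(Y=\NN\cap j(\PP)\). By Lemma \ref{Rich} there is a surjection \(w:j(\kappa^{++})\to Y\) in \(M\). The same lemma shows that for \(r\in Y\), the condition \(r\rs S\) lies in \(j(P)\) and is the restriction of \(r\) to \(j(\NN\cap\bigcup_nj_n(I))\). So the following relation belongs to \(M\):
\[R=\{(u,r\rs S):u\in j([\kappa^{++}]^{<\kappa}),\ r\in Y\cap D,\ r\leq w(y)\text{ for all }y\in u\}.\]
It is a subset of \(j([\kappa^{++}]^{<\kappa}\times P)\). By Lemma \ref{Width}(1), \(R=j(\vec R)_\xi\) for some seed \(\xi\) and some sequence \(\vec R=\langle R_x:x<\kappa\rangle\) of subsets of \([\kappa^{++}]^{<\kappa}\times P\).

We build a descending sequence \(\vec p=\langle p^x:x<\kappa\rangle\) in \(P\) below \(p\), together with sets \(B_x\in[\kappa^{++}]^{\leq\kappa}\) such that \(\sigma(p^x)\in w[j(B_x)]\). At stage \(x\), start from a lower bound of the earlier conditions and run through the at most \(\kappa\) many \(u\in[\bigcup_{y<x}B_y]^{<\kappa}\). For each \(u\), extend the current condition to some \(q\) with \((u,q)\in R_x\), if this is possible. Let \(p^x\in P\) be a lower bound of the conditions obtained.

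Consider stage \(\xi\) of the image of this construction in \(M\). Choose \(y_x\in j(B_x)\) with \(w(y_x)=\sigma(p^x)\) for each \(x<\kappa\). The set \(u=\{y_x:x<\kappa\}\) is one of those considered at stage \(\xi\). Let \(q'\in j(P)\) be the current condition at that moment. It belongs to \(\NN\cap S\) and extends each \(j(p^x)=\sigma(p^x)\rs S\). By Lemma \ref{Amalgam} and (\ref{New}), adjoining the new part of \(\langle\sigma(p^x):x<\kappa\rangle\) to \(q'\) gives a condition of \(j(\PP)\) below \(q'\) and all the \(\sigma(p^x)\). So some \(r\in D\) lies below all these conditions, and by elementarity we can take \(r\in\NN\). Then \(r\rs S\leq q'\) and \((u,r\rs S)\in R\), so the extension was possible.

Consequently there is \(r\in D\), below every \(\sigma(p^x)\), such that \(j(\vec p)_\xi\leq r\rs S\). Lemma \ref{Recursion}, with all \(r^\eta=r\), gives \(p'\leq p\) with \(\sigma(p')\leq r\).
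\end{proof}

\begin{defn}
Let \(p\in\PP\) have height \(\alpha\), and let \(\xi\) be a seed. The \emph{\(\xi\)-marking} of \(p\) has height \(\alpha+\kappa\), extends \(t_0\) by empty sets, and replaces each \(\varphi_n(s)\) by
\[\varphi_n(s)\cup\{j_n(\alpha)+\xi^{(l)}:l<n\text{ and }s\notin S_l\}.\]
\end{defn}

By Lemma \ref{Faces} the marking is a condition. It extends \(p\), since only finitely many points are added to each set.

Let \(G\subseteq\PP\) be generic. By Lemma \ref{Generic}, \(\sigma[G]\) generates an \(M\)-generic filter containing \(j[G]\). So \(j\) lifts to \(V[G]\), and we keep the names \(j\), \(j_n\), \(j_{ln}\) for the lift and its iterates. The filter \(G_n=j_n(G)\) is generated by the \(n\)-fold shifts of the elements of \(G\). Let \(T=\bigcup_{p\in G}t_0^p\) and \(b_s=\bigcup_{p\in G}\varphi_0^p(s)\). Then \(b^n=j_n(b)\) is given by \(b^n_s=\bigcup_{p\in G}\varphi_n^p(s)\).

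By density, the sets \(b_s\) for \(s\in I\) are distinct and unbounded in \(\kappa^+\). In particular \(\lambda\leq2^{\kappa^+}\). Every triple in \(\Gamma\) is caught by \((T,b)\) at all sufficiently large \(\beta\).

\begin{lma}\label{Recover}
A condition \(p\) belongs to \(G\) if and only if \(t_0^p\subseteq T\) and for all \(n\): \(\varphi_n^p(s)=b_s^n\cap\alpha_n^p\) for every \(s\in\dom\varphi_n^p\), and every triple in \(j_n(\Gamma)\cap(\dom\varphi_n^p)^3\) is caught by \((j_n(T),b^n)\) at every \(\beta>\alpha_n^p\).
\end{lma}
\begin{proof}
Necessity is clear. Conversely, by the genericity of each \(G_n\) and countable closure, some \(p'\in G\) is at least as high as \(p\) and has \(\dom\varphi_n^{p'}\supseteq\dom\varphi_n^p\) for all \(n\). Then \(p'\leq p\).
\end{proof}

\begin{lma}\label{TheU}
In \(V[G]\), \(j\) is the ultrapower by the \(\kappa\)-complete ultrafilter \(U=\{A\subseteq\lambda:\mu\in j(A)\}\), and \(U\) is uniform.
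\end{lma}
\begin{proof}
Let \(\xi\) be a seed. By density, \(G\) contains the \(\xi\)-marking of a condition \(p\), of some height \(\alpha\), with \(\mu\in\dom\varphi_1^p\). Since \(\mu\notin S\), the only element of \(j(b)_\mu\) in \([j(\alpha),j(\alpha+\kappa))\) is \(j(\alpha)+\xi\). So the hull of \(j[V[G]]\cup\{\mu\}\) contains every seed, and is therefore all of \(M[G_1]\). By the chain condition, a subset of \(\lambda\) of size less than \(\lambda\) is covered by some \(B\in V\) of size less than \(\lambda\), and \(\mu\notin j(B)\) because \(j(B)\subseteq S\).
\end{proof}

\section{There are no other branches}\label{Branches}
Fix a tame pair \((r,F)\), and let \(d=j_F\circ e^r\). The extender \(F\) also belongs to \(M_r\), and we form the embedding
\[\hat d=j_F^{M_r[G_r]}\circ j_r\]
of \(V[G]\). It agrees with \(d\) on \(\HH\), and it maps \(\kappa^+\) cofinally into \(d(\kappa^+)\).

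\begin{lma}\label{NoBranches}
In \(V[G]\), suppose \(c_0,c_1,c_2\) are unbounded subsets of \(d(\kappa^+)\) such that \(c_i\cap d(\alpha)\in d(P(\alpha))\) for all \(\alpha<\kappa^+\). Assume that
\[\langle c_i\cap d(\alpha):i<3\rangle\in d(T(\alpha))\]
for all sufficiently large \(\alpha\) of cofinality \(\omega\) such that \(d(\alpha)\) is a limit point of all three sets. Then there is \(\vec s\in\hat d(\Gamma)\) with \(c_i=\hat d(b)_{s_i}\) for \(i<3\).
\end{lma}
\begin{proof}
Suppose \(p^0\) forces that \(\vec c\) is a counterexample and that the assumption holds above the height of \(p^0\). Note that any \(p\) forces \(j_F(p_r)\) to be the first coordinate of a condition in \(\hat d(G)\). We build descending conditions \(p^i\) of heights \(\alpha^i\), and increasing seeds \(\xi_i\), with \(\xi_0\) above the threshold given by tameness. Write \(\varphi_n^i\) for \(\varphi_n^{p^i}\).

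Given \(p^i\), fix in each \(M_n\) an enumeration of \(j_n(\Gamma)\cap(\dom\varphi_n^i)^3\) of length at most \(j_n(\kappa)\). For \(i'\leq i\), applying \(\varphi_n^i\) to the enumeration chosen at stage \(i'\) gives an element of \(e^n(H(\kappa^+))\). Choose \(\xi_i\) so that for all \(n\) and \(i'\leq i\), this element lies in \(X^n_{\xi_i}\). Then choose \(p^{i+1}\) below the \(\xi_i\)-marking of \(p^i\), and \(\gamma\in(\alpha^i,\alpha^{i+1}]\), such that \(p^{i+1}\) decides each \(c_k\cap d(\gamma)\) and forces:
\begin{enumerate}[(a)]
\item Each \(c_k\) meets the interval \((d(\alpha^i),d(\gamma))\).
\item For no \(\vec s\in\hat d(\Gamma)\cap(\dom j_F(\varphi_r^i))^3\) does \(\vec c\) agree with \(\langle\hat d(b)_{s_k}:k<3\rangle\) below \(d(\gamma)\).
\end{enumerate}
To see that (b) can be arranged, note that \(\dom j_F(\varphi_r^i)\) has size at most \(\hat d(\kappa)\) in the target of \(\hat d\). So the corresponding sets \(\hat d(b)_s\) are pairwise distinct below some \(d(\gamma)\). At most one triple agrees with \(\vec c\) up to that point, and by assumption it disagrees later.

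Let \(\alpha=\sup_i\alpha^i\) and \(\xi=\sup_i\xi_i\). Let \(\varphi_n\) and \(\Pi_n\) be as in (\ref{Patterns}). Let \(\tau\) be the triple of subsets of \(d(\alpha)\) decided by the \(p^i\). By (a) its entries are unbounded in \(d(\alpha)\), and by (b),
\begin{equation}\label{Avoid}
\tau\notin j_F(\Pi_r).
\end{equation}
Since \(X_\xi^n\) is closed under countable sequences, it contains \(\Pi_n\). Write \(\Pi_n=e^n(g_n)(\xi^{(0)},\dots,\xi^{(n-1)})\), where \(g_n:\kappa^n\to[P(\alpha)^3]^{\leq\kappa}\).

For \(u\in P(\alpha)^3\), let \(\Delta_i(u)=\{x<\kappa:\alpha^i+x\in u_0\cup u_1\cup u_2\}\). Say that \(u\) \emph{codes} the increasing tuple \(\vec x\in\kappa^m\) if \(\Delta_i(u)\) has \(m\) elements for all large \(i\), and for each \(k<m\) the \(k\)th elements of these sets converge to \(x_k\). For \(C\in E_\xi\), let
\[B_C=\{u:\text{for some }m,\ u\text{ codes a tuple }\vec x\in C^m\text{ and }u\in g_m(\vec x)\}.\]
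This set has size at most \(\kappa\).

For \(L\subseteq n\) of size \(m\), let \(\xi^L=\langle\xi^{(l)}:l\in L\rangle\). Composing maps \(\partial_l\) and using (\ref{Coherence}) and Lemma \ref{Faces}, we get an embedding \(\partial_L:M_m\to M_n\) such that \(\partial_L\circ j_m=j_n\), \(\partial_L(\xi^{(0)},\dots,\xi^{(m-1)})=\xi^L\), and \(\partial_L(\varphi_m)\) is the restriction of \(\varphi_n\) to \(\bigcap_{l\in n\setminus L}S_l\). In particular,
\begin{equation}\label{Face}
e^n(g_m)(\xi^L)=\partial_L(\Pi_m)\subseteq\Pi_n.
\end{equation}

We claim that \(\Pi_n\subseteq e^n(B_C)\) for all \(n\) and all \(C\in E_\xi\). Let \(u\in\Pi_n\) come from the triple \(\vec s\), and let \(L\) be the set of \(l<n\) such that some entry of \(\vec s\) is not in \(S_l\). Then \(u\in\partial_L(\Pi_m)=e^n(g_m)(\xi^L)\), where \(m=|L|\). Because of the markings, \(e^n(\Delta_i)(u)=\{\xi_i^{(l)}:l\in L\}\) for all large \(i\), so \(u\) codes \(\xi^L\). Each \(\xi^{(l)}\) with \(l<n\) belongs to \(e^n(C)\). This proves the claim.

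By the proof of Lemma \ref{Closure}, for each \(C\in E_\xi\) the \(p^i\) have a lower bound with \(t_0(\alpha)=B_C\). This condition forces \(\tau\in d(B_C)\). So \(\tau\in d(B_C)\) for \emph{all} \(C\in E_\xi\). The tuple coded by \(\tau\) does not depend on \(C\), so its entries lie in \(\bigcap_{C\in E_\xi}d(C)\). By tameness it is \(j_F(\xi^L)\) for some \(L\subseteq r\). With \(m=|L|\), (\ref{Face}) gives
\[\tau\in d(g_m)(j_F(\xi^L))=j_F(e^r(g_m)(\xi^L))\subseteq j_F(\Pi_r),\]
contradicting (\ref{Avoid}).
\end{proof}

\section{The ultrafilters of \(V[G]\)}\label{Ultrafilters}
Let \(\pi\) be the ultrapower of \(V[G]\) by a countably complete ultrafilter. Take \((r,F)\) as in Lemma \ref{Restriction}, and define \(d\) and \(\hat d\) as in Section \ref{Branches}. We will show that \(\pi=\hat d\).

\begin{lma}\label{Level0}
There is an elementary \(h:\pi(V)\to\hat d(V)\) such that \(h\circ\pi=\hat d\) on \(V\), \(h\) is the identity on \(\pi(B)\) for each \(B\in\HH\), and \(\pi(b)_s=\hat d(b)_{h(s)}\) for all \(s\in\pi(I)\).
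\end{lma}
\begin{proof}
Since \(\pi\) agrees with \(d\) on \(\HH\), Lemma \ref{NoBranches} applies to the sets that \(\pi(b)\) attaches to any triple in \(\pi(\Gamma)\). Every \(s\in\pi(I)\) occurs in such a triple. So there is a unique \(h(s)\) with \(\pi(b)_s=\hat d(b)_{h(s)}\), and \(h\) maps \(\pi(\Gamma)\) into \(\hat d(\Gamma)\).

For \(s\in I\), \(\pi(b_s)=\bigcup_\alpha d(b_s\cap\alpha)=\hat d(b_s)\), so \(h(\pi(s))=\hat d(s)\). For \(y<\pi(\kappa)\), both \(\pi(b)_y\) and \(\hat d(b)_y\) equal \(\bigcup_\alpha d(\langle b_x\cap\alpha:x<\kappa\rangle)(y)\), so \(h(y)=y\).

By the definition of \(\Gamma\), for \(f:\lambda\to I\) in \(V\) and \(a<\pi(\lambda)\),
\begin{equation}\label{Apply}
h(\pi(f)(a))=\hat d(f)(h(a)).
\end{equation}
Taking characteristic functions, \(a\in\pi(A)\) if and only if \(h(a)\in\hat d(A)\), for all \(A\subseteq\lambda\) in \(V\). By Lemma \ref{Restriction}, every element of \(\pi(V)\) has the form \(\pi(f)(a)\) with \(f\in V\) and \(a<\pi(\lambda)\). Using a pairing function on \(\lambda\), we see that (\ref{Apply}), now for arbitrary \(f\in V\), extends \(h\) to an elementary embedding. For \(B\in\HH\), the elements of \(\pi(B)\) have the form \(\pi(f)(y)\) with \(f:\kappa\to B\), so they are fixed.
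\end{proof}

\begin{lma}\label{Lift}
The embedding \(h\) lifts to \(\pi(V[G])\), with \(h\circ\pi=\hat d\) on \(V[G]\).
\end{lma}
\begin{proof}
Fix \(n\). The ultrapower embedding \(\pi\circ j_n\) agrees with \(j_F\circ e^{r+n}\) on \(\HH\). The pair \((r+n,F)\) is tame, and its associated embedding is \(\hat d\circ j_n\). So Lemma \ref{Level0} gives \(h_n:\pi(M_n)\to\hat d(M_n)\) with \(\pi(b^n)_s=\hat d(b^n)_{h_n(s)}\) for all \(s\in\pi(j_n(I))\).

We claim that \(h_n=h\rs\pi(M_n)\). The model \(\pi(M_n)\) is generated by the following points:
\begin{enumerate}[(i)]
\item \(\pi(j_n(x))\) for \(x\in V\), and the ordinals below \(\pi(j_n(\kappa))\);
\item the tuple \(\pi(\vec\mu)\);
\item \(\pi(j_n)(a)\) for \(a<\pi(\lambda)\).
\end{enumerate}
The two maps agree on (i) by Lemma \ref{Level0}. For (ii), the initial segments of \(b^n_{\vec\mu}\) lie in \(\HH\), and \(j_n(\kappa^+)\) has cofinality \(\kappa^+\). So \(\pi(b^n_{\vec\mu})=\hat d(b^n_{\vec\mu})\), and \(h_n(\pi(\vec\mu))=\hat d(\vec\mu)\). For (iii), let \(J=j_n\rs H(\kappa^+)\), an element of \(\HH\). For all \(a<\lambda\) we have \(b^n_{j_n(a)}=\bigcup_\beta J(b_a\cap\beta)\). Apply \(\pi\) and \(\hat d\) to this statement. Since \(\pi(J)=\hat d(J)\) and \(\pi(b)_a=\hat d(b)_{h(a)}\), we get \(h_n(\pi(j_n)(a))=\hat d(j_n)(h(a))=h(\pi(j_n)(a))\). This proves the claim.

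Thus \(\pi(b^n)_s=\hat d(b^n)_{h(s)}\) for all \(n\) and \(s\). Also \(\pi(j_n(T))=\hat d(j_n(T))\), and \(h\) maps the domains of the coordinates of any condition pointwise. By Lemma \ref{Recover}, \(h[\pi(G)]\subseteq\hat d(G)\).
\end{proof}

\begin{lma}\label{Onto}
The embedding \(h\) is surjective, and therefore \(\pi=\hat d\).
\end{lma}
\begin{proof}
Let \(Z=\hat d[V]\cup\hat d(\kappa)\) and \(\hat\mu_l=j_F(\mu_l^r)\) for \(l<r\). Then \(Z\subseteq\ran h\), and \(\hat d(V)\) is the hull of \(Z\) and the \(\hat\mu_l\). So it suffices to show that each \(\hat\mu_l\) is in \(\ran h\).

We first show that every ordinal \(\eta<\hat\mu_l\) is in the hull of \(Z\cup\{\hat\mu_i:i<l\}\). Write \(\eta=j_F(g)(y)\), where \(y<\hat d(\kappa)\) and \(g:j_r(\kappa)\to\mu_l^r\) is in \(M_r\). It is enough to find \(g\) in the hull of \(j_r[V]\cup j_r(\kappa)\cup\{\mu_i^r:i<l\}\), and by elementarity we may assume \(l=0\). In \(M\), there are fewer than \(j(\lambda)\) functions from \(j(\kappa)\) to \(\mu\). By Lemma \ref{Width}(1) applied in \(M\), \(g\in j_{1r}(B)\) for a set \(B\) of such functions that is small in \(M\). This \(B\) is coded by a small subset of \(\mu\), and \(\mu\subseteq S\). So \(B\in S\) by Lemma \ref{Width}(2), and \(g\in\Hull(j_r[V]\cup j_r(\kappa))\) as desired.

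Since \(\pi\) is an ultrapower embedding, \(\ran h=\Hull(\hat d[V[G]]\cup\{a\})\) for an ordinal \(a\). Wellorder the finite sets of ordinals by the largest element of the symmetric difference, and let \(p\) be least such that \(a\) is in the hull of \(Z\cup p\). By the previous paragraph, \(p\subseteq\{\hat\mu_l:l<r\}\). Write \(a=\hat d(f)(y,p)\) with \(y<\hat d(\kappa)\). Then \(p\) is the least solution of this equation, so \(p\subseteq\ran h\).

Suppose towards a contradiction that \(\hat\mu_l\notin p\). For every seed \(\zeta\), the ordinal \(j_F(\zeta^{(l)})\) is in \(\ran h\), hence in the hull of \(\hat d[V[G]]\cup\{y\}\cup\{\hat\mu_i:i\neq l\}\). The ultrafilter derived from \(j_F\) using \(y\) lies in \(X_\xi^r\) for some seed \(\xi\). By Lemma \ref{Close}, for every seed \(\zeta\),
\[\zeta^{(l)}\in\Hull\big(j_r[V[G]]\cup\{\xi^{(i)}:i<r\}\cup\{\mu_i^r:i\neq l\}\big).\]
The ultrafilter derived from \(j_{l+1,r}\) using the parameters with index \(i>l\) belongs to \(j_{l+1}[V[G]]\). The parameters with index \(i<l\) are in the range of \(j_{lr}\). So a second application of Lemma \ref{Close} gives
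\[j_l(\zeta)\in\Hull\big(j_l(j)[M_l[G_l]]\cup\{j_l(\xi)\}\big).\]
By elementarity, \(\zeta=j(f')(\xi)\) for some \(f':\kappa\to\kappa\) in \(V[G]\). But \(f'\in V\), so \(\zeta\in X_\xi\). Thus \(X_\xi\) contains every seed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Forcing}]
By Lemma \ref{Onto}, every ultrapower embedding of \(V[G]\) has the form \(\pi=j_F\circ j_r\). Its target is generated by one element, so \(j_F=j_D\) for a countably complete ultrafilter \(D\) of \(M_r[G_r]\) on \(j_r(\kappa)\). Being derived from the minor extender \(F\), this \(D\) also belongs to \(M_{r+1}\).

We verify UA. We have \(\pi(j)\circ\pi=\pi\circ j=j_D\circ j_{r+1}\), and \(\pi(j)\) is an internal ultrapower embedding by Lemma \ref{TheU}. So in comparing two ultrapower embeddings we may increase \(r\), and assume that it is the same for both. By the elementarity of \(j_r\), it then suffices to compare two countably complete ultrafilters \(D_0,D_1\) of \(V[G]\) on \(\kappa\). They belong to \(K\) by Lemma \ref{Restriction}. Take a comparison in \(K\) and pass to the hull of the two generators. This gives a \(D_0\)-sum and a \(D_1\)-sum of countably complete ultrafilters on \(\kappa\) that are isomorphic. Since \(V[G]\) and \(K\) have the same \(\kappa\)-sequences, these sums compare \(D_0\) and \(D_1\) in \(V[G]\).

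By Lemma \ref{TheU}, \(\lambda\) is Fr\'echet. Suppose \(\pi\) is the ultrapower by a uniform ultrafilter on \(\gamma>\kappa\). Then \(r\geq1\), so \(U\) is Rudin--Keisler below this ultrafilter, and \(\gamma\geq\lambda\). The last assertion of Lemma \ref{Restriction} gives \(\gamma\leq\lambda\).
\end{proof}

\section{The possible values and the consistency strength}\label{Strength}
\begin{thm}\label{Values}
Suppose \(K\) is suitable, as witnessed by \(\kappa\) and \(E\). Suppose \(\cf(\beta)=\kappa\) and the measurable cardinals above \(\beta\) have order type \(\kappa\). Then in a generic extension of \(K\), \textnormal{UA} holds, \(\kappa\) is measurable, and \(\kappa^{+\beta}\) is the only Fr\'echet cardinal above \(\kappa\).
\end{thm}
\begin{proof}
Combine Lemma \ref{Collapse} and Theorem \ref{Forcing}. The second forcing preserves \(\kappa^+\) and all cardinals from \(\kappa^{+++}\) on, so \(\lambda\) is still \(\kappa^{+\beta}\).
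\end{proof}

If \(K\) has two 2-strong cardinals and \(\kappa\) is the first, then for every \(\beta\) of cofinality \(\kappa\) below the second, some rank initial segment of \(K\) satisfies these hypotheses.

For the converses we quote two theorems.

\begin{thm}[UA; Goldberg {\cite[Sections 5 and 9]{Fr}}]\label{Least}
Suppose \(\lambda=\gamma^\sigma\). There is a countably complete uniform ultrafilter on \(\lambda\), with ultrapower \(j:V\to M\), such that \(j_D\rs M\) is an internal ultrapower embedding of \(M\) for every countably complete ultrafilter \(D\) on an ordinal below \(\lambda\). Moreover \(M^\delta\subseteq M\) for every Fr\'echet \(\delta<\lambda\).
\end{thm}

\begin{thm}[Cox \cite{Cox}, extending Mitchell]\label{Cox}
Assume \(\pistol\) does not exist. If \(\lambda>\omega_2\) is regular in \(K\) and \(\omega<\cf(\lambda)<|\lambda|\), then \(\lambda\) has Mitchell order at least \(\cf(\lambda)\) in \(K\).
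\end{thm}

\begin{prp}[UA]\label{Cofinality}
Suppose \(\kappa\) is measurable and no smaller cardinal is \(\kappa\)-supercompact. If \(\kappa^\sigma\) is singular, then \(\kappa^\sigma=\kappa^{+\beta}\) for some \(\beta\) of cofinality \(\kappa\).
\end{prp}
\begin{proof}
Let \(\lambda=\kappa^\sigma\) and take \(j:V\to M\) as in Theorem \ref{Least}. The cofinality of \(\lambda\) is Fr\'echet and is at least the critical point of \(j\). So \(\operatorname{crit}(j)\leq\cf(\lambda)\leq\kappa\). Since \(M^\kappa\subseteq M\), our assumption gives \(\operatorname{crit}(j)=\kappa\).
\end{proof}

\begin{prp}[UA]\label{Lower}
Suppose \(\lambda\) is isolated and not measurable. Then some \(\kappa<\lambda\) is absorbing. If \(\pistol\) does not exist, \(K\) has a measurable cardinal above \(\kappa\), and it has at least \(\kappa\) of them if \(\lambda\) is singular.
\end{prp}
\begin{proof}
Take \(j:V\to M\) as in Theorem \ref{Least}, with critical point \(\kappa\). Then \(\kappa<\lambda\) and \(\kappa\leq\cf(\lambda)\). Since \(P(\kappa)\subseteq M\), every countably complete ultrafilter on \(\kappa\) belongs to \(M\). So \(\kappa\) is absorbing.

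Suppose \(\gamma<\lambda\) and \(K\) has no measurable cardinal in \((\gamma,\lambda]\). By Theorem \ref{Iteration}, every ordinal below \(j(\lambda)\) is in \(\Hull(j[K]\cup j(\gamma))\). Applied to \([\mathrm{id}]\), this contradicts uniformity. So in \(K\), \(\lambda\) is measurable or a limit of measurable cardinals. If \(\lambda\) is singular, Theorem \ref{Cox} shows that the first alternative implies the second, and then there are at least \(\cf(\lambda)\geq\kappa\) measurable cardinals of \(K\) above \(\kappa\).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Regular}]
If \(\pistol\) exists, there is an inner model without \(\pistol\) that has a strong cardinal, and it satisfies Theorem \ref{Main}(1). So in deriving a suitable model we may assume that \(\pistol\) does not exist. Measurable cardinals are then measurable in \(K\). By Lemma \ref{Suitable} and Proposition \ref{Lower}, each of (1) and (2) yields a suitable model whose measurable cardinals above \(\kappa\) have order type \(\kappa\). This model satisfies (1) by Corollary \ref{Absorbing}. By Theorem \ref{Values} with \(\beta=\kappa\), it has an extension satisfying (3). Clearly (3) implies (2).

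In the same way, each theory in Theorem \ref{Regular} yields a suitable model with exactly one measurable cardinal \(\lambda\) above \(\kappa\), and \(\kappa\) is absorbing there. Hypothesis \ref{Hyp} holds in this model, with \(\mu=e(\lambda)\) and \(W\) the image under \(e\) of a normal ultrafilter on \(\lambda\). In the extension given by Theorem \ref{Forcing}, \(\lambda\) is regular and isolated, and it is not measurable because \(\lambda\leq2^{\kappa^+}\).
\end{proof}

These results show that neither singular nor weakly inaccessible cardinals can be brought under Goldberg's theorem. They do not settle whether its conclusion can be strengthened at strongly inaccessible cardinals.

\begin{qst}[UA]
If \(\delta\) is strongly inaccessible and Fr\'echet, must some \(\kappa\leq\delta\) be \(\delta\)-supercompact?
\end{qst}

\begin{thebibliography}{99}

\bibitem{Fr}
Gabriel Goldberg.
\newblock Fr\'echet cardinals.
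\newblock arXiv:1810.05035, 2018.

\bibitem{UA}
Gabriel Goldberg.
\newblock {\em The Ultrapower Axiom}.
\newblock De Gruyter, 2022. Dissertation version: arXiv:2006.03293.

\bibitem{Sheard}
Michael Sheard.
\newblock Indecomposable ultrafilters over small large cardinals.
\newblock {\em J. Symbolic Logic}, 48:1000--1007, 1983.

\bibitem{BG}
Eilon Bilinsky and Moti Gitik.
\newblock On ultrafilters in ZF models and indecomposable ultrafilters.
\newblock arXiv:2403.09329, 2024.

\bibitem{LRZ}
Chris Lambie-Hanson, Assaf Rinot, and Jing Zhang.
\newblock Squares, ultrafilters and forcing axioms.
\newblock arXiv:2401.15693, 2024.

\bibitem{BNK}
Omer Ben-Neria and Eyal Kaplan.
\newblock A Kunen-like model with a critical failure of the continuum hypothesis.
\newblock arXiv:2412.05493, 2024.

\bibitem{Kaplan}
Eyal Kaplan.
\newblock Preserving the Ultrapower Axiom by forcing over nonoverlapping extender models.
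\newblock arXiv:2609.06803, 2026.

\bibitem{FM}
Sy-David Friedman and Menachem Magidor.
\newblock The number of normal measures.
\newblock {\em J. Symbolic Logic}, 74:1069--1080, 2009.

\bibitem{Tod}
Stevo Todor\v{c}evi\'c.
\newblock Trees and linearly ordered sets.
\newblock In {\em Handbook of Set-Theoretic Topology}, pages 235--293. North-Holland, 1984.

\bibitem{Steel}
John R. Steel.
\newblock An outline of inner model theory.
\newblock In {\em Handbook of Set Theory}, pages 1595--1684. Springer, 2010.

\bibitem{Zeman}
Martin Zeman.
\newblock {\em Inner Models and Large Cardinals}.
\newblock De Gruyter, 2002.

\bibitem{SZ}
Ernest Schimmerling and Martin Zeman.
\newblock Characterization of \(\square_\kappa\) in core models.
\newblock {\em J. Math. Log.}, 4:1--72, 2004.

\bibitem{Schindler}
Ralf Schindler.
\newblock Iterates of the core model.
\newblock {\em J. Symbolic Logic}, 71:241--251, 2006.

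\bibitem{Cox}
Sean Cox.
\newblock Covering theorems for the core model, and an application to stationary set reflection.
\newblock {\em Ann. Pure Appl. Logic}, 161:66--93, 2009.

\end{thebibliography}
\end{document}
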